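\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A short construction of non $C^1$ solutions]{A short construction of non $C^1$ solutions to the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mooney and Savin that a Lipschitz viscosity solution to the special Lagrangian equation can have a discontinuous gradient and a non-minimal gradient graph. The singular set and the jump of the gradient in our example are explicit.
\end{abstract}
\maketitle

\section{Introduction}
Given a symmetric $n \times n$ matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$, write
$$F(M) = \arctan \lambda_1 + \dots + \arctan \lambda_n.$$
This note concerns the special Lagrangian equation with constant phase $c$,
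\begin{equation}\label{sLag}
F(D^2u) = c.
\end{equation}
Harvey and Lawson showed that the gradient graph of a smooth function on a connected open set is minimal if and only if the function solves (\ref{sLag}) for some $c$ (\cite[Proposition III.2.17]{HL1}). They later solved the Dirichlet problem in the viscosity sense \cite{HL2}.

Viscosity solutions are analytic if $|c| \geq (n-2)\frac{\pi}{2}$ (\cite{WY1}) or if they are convex (\cite{CSY}). For the remaining phases, Nadirashvili--Vl\u{a}du\c{t} \cite{NV} and Wang--Yuan \cite{WY2} found singular $C^1$ solutions, whose gradient graphs are nevertheless smooth and minimal. Mooney and Savin \cite{MS} then showed that both $C^1$ regularity and minimality can fail. Their construction was extended to all subcritical phases in \cite{MSh} and adapted to a curvature equation in \cite{QT} (see also \cite{Fa}, \cite{FLW} for related recent results). Our purpose is to give a simpler proof of their theorem:

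\begin{thm}[\cite{MS}]\label{Main}
For some $c \in [0,\,\pi/2)$ one can find a smooth bounded domain $\Omega \subset \mathbb{R}^3$, an embedded analytic surface with boundary $\Gamma \subset\subset \Omega$, and a Lipschitz function $u$ on $\Omega$, analytic away from $\Gamma$, with the following properties:
\begin{enumerate}
\item $u$ is a viscosity solution to $F(D^2u) = c$ in $\Omega$;
\item $\nabla u$ is discontinuous at every point of $\Gamma \setminus \partial \Gamma$;
\item the graph of $\nabla u$ is $C^{1,\,1}$ but not $C^2$, and it consists of two analytic pieces, exactly one of which is minimal.
\end{enumerate}
\end{thm}

As in \cite{MS}, the graph of $\nabla u$ includes, over each point of $\Gamma$, the segment joining the one-sided limits of $\nabla u$. In our example
$$c = 0, \qquad \Gamma = \{y_3 = y_1y_2,\ y_1^2 + y_2^2 \leq 1\},$$
and $u_3$ drops by $2\sqrt{1-y_1^2-y_2^2}$ as one crosses $\Gamma$ upwards.

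The plan of the proof is that of \cite{MS}: start from a degenerate function, continue it outside a convex body by the Cauchy--Kovalevskaya theorem, rotate the gradient graph, and approximate the resulting potential by $C^2$ functions. We make two changes.

First, we take the Legendre transform in one variable instead of three. The degeneracy condition $\det D^2w = 0$ of \cite{MS} then becomes the linear condition $w_{33} = 0$, and $u$ is the minimum of a convex function of one variable. The case analysis in \cite{MS} for the sign of the Hessian determinant is replaced by completing a square, and no injectivity lemma for $\nabla w$ is needed.

Second, we work at the phase $\pi/2$, where the equation reads $\sigma_2(D^2w) = 1$ (see e.g. \cite{WaY}). There is a cubic polynomial $\Phi$ with $\Phi_{33} = 0$ and $\sigma_2(D^2\Phi) = 2 - |x|^2$. The convex body is therefore exactly the unit ball, and the perturbative analysis of the phase and its level sets disappears.

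Up to a rotation, a dilation and the choice of a parameter, this cubic is the Legendre transform in two variables of the rational function used in \cite{MS}. A constraint on $w_{33}$ also appears in the linear model proposed at the end of that paper. Partial Legendre transforms and partial rotations have been applied to (\ref{sLag}) before, e.g. in \cite{WY2}, \cite{DR} and \cite{MSh}.

Section \ref{MainExample} contains the whole proof of Theorem \ref{Main}. It quotes only the Cauchy--Kovalevskaya theorem and the criterion for minimality recalled above. In Section \ref{Other} we show that the same argument gives every $c \in (-\pi/2,\,\pi/2)$.

\section{Proof of Theorem \ref{Main}}\label{MainExample}
We write $x = (x',\,x_3) \in \mathbb{R}^2 \times \mathbb{R}$, and $\sigma_2(M)$ for the sum of the principal $2 \times 2$ minors of a symmetric $3 \times 3$ matrix $M$. The number $\det(I + iM)$ has argument $F(M)$ and real part $1 - \sigma_2(M)$. If $\tr M > 0$, the two largest eigenvalues have positive sum, so $F(M) \in (-\pi/2,\,3\pi/2)$. Hence
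\begin{equation}\label{Sign}
F(M) - \frac{\pi}{2} \ \text{ has the sign of } \ \sigma_2(M) - 1 \quad \text{when } \tr M > 0.
\end{equation}

Let $q = |x|^2 - 1$, let $K = \{q \leq 0\}$ be the closed unit ball, and set
$$\Phi = \frac{x_1^2 + x_2^2}{\sqrt{2}} + x_1x_2x_3, \qquad \text{so that} \qquad
D^2\Phi = \begin{pmatrix} \sqrt{2} & x_3 & x_2 \\ x_3 & \sqrt{2} & x_1 \\ x_2 & x_1 & 0 \end{pmatrix}.$$
We read off that
\begin{equation}\label{Core}
\Phi_{33} = 0, \qquad \Delta \Phi = 2\sqrt{2}, \qquad \sigma_2(D^2\Phi) = 1 - q.
\end{equation}

\begin{lem}\label{Extension}
There is a positive analytic function $b$, defined near $\partial K$, such that $h = bq^3$ solves $\sigma_2(D^2\Phi + D^2h) = 1$. Moreover, $h_{33} > 0$ where $q$ is small and positive.
\end{lem}

\begin{proof}
For a unit vector $e$ we have
$$\sigma_2(M + s\,e \otimes e) = \sigma_2(M) + s\,(\tr M - e \cdot Me).$$
In polar coordinates the equation is thus affine in $h_{rr}$. For the Cauchy data $h = h_r = 0$ on $\partial K$, the other derivatives of order at most two vanish on $\partial K$, and the coefficient of $h_{rr}$ there is
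$$\alpha := \Delta \Phi - x \cdot D^2\Phi\, x = \sqrt{2}\,(1 + x_3^2) - 6x_1x_2x_3 \geq \sqrt{2} - \frac{2}{\sqrt{3}} > 0.$$
So, near these data, the equation expresses $h_{rr}$ as an analytic function of $x$ and the other derivatives. By the Cauchy--Kovalevskaya theorem (\cite[Chapter 1]{Fo}), such a problem has a unique analytic solution near each point of $\partial K$. By uniqueness, the local solutions fit together in a shell around $\partial K$.

On $\partial K$ the equation says $1 + \alpha h_{rr} = 1$, so $h_{rr} = 0$ there as well. Hence $h = bq^3$ with $b$ analytic, and $D^2h = 24\,bq\,x \otimes x + O(q^2)$. Substituting this into the equation and using (\ref{Core}), we get
$$1 = 1 - q + 24\,\alpha bq + O(q^2).$$
Thus $b = 1/(24\alpha) > 0$ on $\partial K$. Finally,
\begin{align*}
h_{33} &= 24\,bq\,x_3^2 + 12\,b_3q^2x_3 + 6\,bq^2 + b_{33}q^3 \\
&= 24\,bq\left(x_3 + \frac{b_3q}{4b}\right)^2 + 6\,bq^2 + O(q^3),
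\end{align*}
which is positive for small $q > 0$.
\end{proof}

For $\delta > 0$ small, consider the balls $B = \{q < \delta\}$ and $U = \{q < 2\delta\}$, and define
$$w = \begin{cases}
\Phi & \text{in } K, \\
\Phi + bq^3 & \text{in } U \setminus K.
\end{cases}$$
Then $w \in C^{2,\,1}(\overline{U})$, and since $b > 0$, its third derivatives jump across $\partial K$. We take $\delta$ so small that $\Delta w > 0$ in $U$. By (\ref{Sign}), (\ref{Core}) and Lemma \ref{Extension},
\begin{equation}\label{TwoRegions}
\begin{aligned}
&w_{33} = 0 \quad \text{and} \quad F(D^2w) \geq \pi/2 && \text{in } K, \\
&w_{33} > 0 \quad \text{and} \quad F(D^2w) = \pi/2 && \text{in } U \setminus K,
\end{aligned}
\end{equation}
and $F(D^2w) > \pi/2$ in the interior of $K$.

Our solution will be the Legendre transform of $w$ in the last variable, up to sign. The following standard computation says that this transform lowers the phase by $\pi/2$.

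\begin{lem}\label{Transform}
Let $v$ be a $C^2$ function with $v_{33} > 0$, and define $v^\sharp$ locally by
$$v^\sharp(y) = v(x) - x_3v_3(x), \qquad y = (x',\,v_3(x)).$$
Then $v^\sharp$ is $C^2$, and at corresponding points $x$ and $y$,
$$\nabla v^\sharp = (v_1,\,v_2,\,-x_3), \qquad v^\sharp_{33} = -\frac{1}{v_{33}}, \qquad F(D^2v^\sharp) = F(D^2v) - \frac{\pi}{2}.$$
\end{lem}

\begin{proof}
The map $x \mapsto y$ is a local $C^1$ diffeomorphism, and
$$d(v - x_3v_3) = v_1\,dy_1 + v_2\,dy_2 - x_3\,dy_3.$$
This gives the formula for $\nabla v^\sharp$ and shows that $v^\sharp \in C^2$. Differentiating again, we find that $M = D^2v$ and $M^\sharp = D^2v^\sharp$ are related by
$$M = \begin{pmatrix} A & p \\ p^T & m \end{pmatrix}, \qquad
M^\sharp = \begin{pmatrix} A - pp^T/m & p/m \\ p^T/m & -1/m \end{pmatrix}.$$
It follows that
$$(I + iM^\sharp)\begin{pmatrix} I & 0 \\ p^T & m \end{pmatrix} = \begin{pmatrix} I & 0 \\ 0 & -i \end{pmatrix}(I + iM).$$
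Taking determinants gives $F(M^\sharp) - F(M) + \pi/2 \in 2\pi\mathbb{Z}$. This quantity is continuous on the half-space of symmetric matrices with $m > 0$, and it vanishes at $M = e_3 \otimes e_3$. So it vanishes identically.
\end{proof}

We now set
$$T(x) = (x',\,w_3(x)), \qquad \Omega = T(B), \qquad \Gamma = T(K) = \{y_3 = y_1y_2,\ |y'| \leq 1\}.$$
Along each vertical chord of $U$, the function $w_3$ is constant in $K$ and strictly increasing elsewhere, by (\ref{TwoRegions}). Hence $T$, whose Jacobian is $w_{33}$, is an analytic diffeomorphism of $U \setminus K$ onto an open set disjoint from $\Gamma$. Also, $T$ maps each open vertical chord of $B$ onto an open vertical segment, whose endpoints depend continuously on $x'$. Thus $\Omega$ is a bounded domain with analytic boundary $T(\partial B)$, and it contains the compact surface $\Gamma$.

For $\epsilon \geq 0$ let $w^\epsilon = w + \epsilon q$, and define
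\begin{equation}\label{Def}
u^\epsilon(y) = \min_{t:\ (y',\,t) \in U} \left\{w^\epsilon(y',\,t) - ty_3\right\}, \qquad y \in \Omega.
\end{equation}
The expression in braces is convex in $t$, so its minimizers are the solutions of $w^\epsilon_3(y',\,t) = y_3$. There is a solution with $(y',\,t) \in B$. Indeed, this holds for $\epsilon = 0$ by the definition of $\Omega$, and adding $\epsilon q_3$ lowers $w_3$ at the bottom of each chord of $B$ and raises it at the top. Our example is
$$u := u^0.$$
By (\ref{Def}) we have $|u^\epsilon - u| \leq C\epsilon$. Moreover, $u = w^\sharp$ in $\Omega \setminus \Gamma$, so $u$ is analytic there. For $\epsilon > 0$ we have $w^\epsilon_{33} > 0$ everywhere, so $u^\epsilon = (w^\epsilon)^\sharp$ is $C^2$ in all of $\Omega$.

To see that $u$ is Lipschitz, take $y = T(x)$ with $x \in B$, and $z \in \Omega$ with $|z - y| < \operatorname{dist}(B,\,\partial U)$. Using $t = x_3$ as a competitor for $u(z)$ gives
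$$u(z) - u(y) \leq w(z',\,x_3) - w(y',\,x_3) - x_3(z_3 - y_3) \leq C|z - y|.$$
Since $u$ is bounded, the same bound holds for all $y,\,z \in \Omega$ with a larger $C$. It remains to check the three numbered properties, with $c = 0$.

\vspace{3mm}

{\bf The equation.} Suppose that a $C^2$ function $\varphi$ touches $u$ from above or below at $y \in \Omega$. After adding $\pm|\cdot - y|^4$ we may assume that the contact is strict. For small $\epsilon > 0$, a vertical translate of $\varphi$ then touches $u^\epsilon$ locally from the same side at a point $y^\epsilon$, and $y^\epsilon \to y$ as $\epsilon \to 0$. Let $x^\epsilon \in B$ be the point corresponding to $y^\epsilon$ under the transform of $w^\epsilon$. By Lemma \ref{Transform},
$$F(D^2u^\epsilon(y^\epsilon)) = F(D^2w(x^\epsilon) + 2\epsilon I) - \frac{\pi}{2}, \qquad u^\epsilon_{33}(y^\epsilon) = -\frac{1}{w_{33}(x^\epsilon) + 2\epsilon}.$$
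If $\varphi$ touches from above, then (\ref{TwoRegions}) gives
$$F(D^2\varphi(y^\epsilon)) \geq F(D^2u^\epsilon(y^\epsilon)) \geq 0.$$
If $\varphi$ touches from below, then $x^\epsilon \notin K$ for $\epsilon$ small, since otherwise $\varphi_{33}(y^\epsilon) \leq -1/(2\epsilon)$. So $F(D^2w(x^\epsilon)) = \pi/2$, and
$$F(D^2\varphi(y^\epsilon)) \leq F(D^2u^\epsilon(y^\epsilon)) \leq 6\epsilon.$$
Letting $\epsilon \to 0$ shows that $F(D^2u) = 0$ in the viscosity sense.

\vspace{3mm}

{\bf The jump.} By Lemma \ref{Transform},
\begin{equation}\label{Gradient}
\nabla u(T(x)) = (w_1(x),\,w_2(x),\,-x_3), \qquad x \in B \setminus K.
\end{equation}
Let $y \in \Gamma$ and $\ell = \sqrt{1 - |y'|^2}$, so that $T^{-1}(y) = \{y'\} \times [-\ell,\,\ell]$. As $s \to 0^{\pm}$, the preimage of $y + se_3$ tends to $(y',\,\pm\ell)$, and therefore $u_3(y + se_3) \to \mp\ell$. These limits differ when $y \notin \partial\Gamma$.

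\vspace{3mm}

{\bf The gradient graph.} On $T^{-1}(y)$, with $y \in \Gamma$, the vector $(w_1,\,w_2,\,-x_3)$ is affine in $x_3$. It thus traces the segment between the one-sided limits of $\nabla u$ at $y$. Together with (\ref{Gradient}), this shows that the graph of $\nabla u$ is the image of the graph of $\nabla w$ over $B$ under the rigid motion
$$(x_1,\,x_2,\,x_3,\,p_1,\,p_2,\,p_3) \mapsto (x_1,\,x_2,\,p_3,\,p_1,\,p_2,\,-x_3).$$
The graph of $\nabla w$ is $C^{1,\,1}$. It is not $C^2$, since otherwise the inverse function theorem, applied to the projection onto $x$, would give $\nabla w \in C^2$. Its pieces over $K$ and over $B \setminus K$ are analytic. The second is minimal because $F(D^2w)$ is constant there. The first is not, because $F(D^2w)$ equals $\pi/2$ on $\partial K$ and exceeds $\pi/2$ inside. This proves Theorem \ref{Main}.

\section{Other Phases}\label{Other}
Examples of this type exist at every subcritical phase, by \cite{MSh}. We show here that our argument also yields the conclusions of Theorem \ref{Main} for any given $c \in (-\pi/2,\,\pi/2)$. Only the shape of $K$ changes.

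Let $\theta = c + \pi/2 \in (0,\,\pi)$, and replace $\sigma_2(M) - 1$ by
$$P(M) = \operatorname{Im}\left(e^{-i\theta}\det(I + iM)\right) = |\det(I + iM)|\,\sin(F(M) - \theta).$$
Take $\Phi = \frac{1}{2}\tan\beta\,|x'|^2 + x_1x_2x_3$ and $q = -P(D^2\Phi)$. Expanding the determinant gives
$$q = \frac{\sin(\theta - \beta)}{\cos\beta}\,|x'|^2 + \sin\theta\,x_3^2 + 2\cos\theta\,x_1x_2x_3 - \frac{\sin(2\beta - \theta)}{\cos^2\beta}.$$
For $\beta = \theta/2$ we have $F(D^2\Phi(0)) = \theta$, and $q$ has a non-degenerate local minimum with value $0$ at the origin. So there is a small closed ball about the origin in which $D^2q > 0$ and $|F(D^2\Phi) - \theta| < 1$, and on whose boundary $q > 0$. We work in this ball, and we increase $\beta$ slightly. The three inequalities persist, and now $q(0) < 0$. Thus $K = \{q \leq 0\}$ is an analytic, uniformly convex body, with $F(D^2\Phi) > \theta$ in its interior and $F(D^2\Phi) = \theta$ on its boundary.

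Let $\nu$ be the unit normal to $\partial K$. The function $s \mapsto P(M + s\,\nu \otimes \nu)$ is affine, and for $M = D^2\Phi$ on $\partial K$ its slope is
$$\alpha = |\det(I + iM)|\ \nu \cdot (I + M^2)^{-1}\nu > 0.$$
The proof of Lemma \ref{Extension}, in normal coordinates to $\partial K$, now gives an analytic solution $h = bq^3$ to $P(D^2\Phi + D^2h) = 0$, with $b = 1/(6\alpha|\nabla q|^2) > 0$ on $\partial K$. Since $q_{33} = 2\sin\theta > 0$, we again have
$$h_{33} = 6\,bq\left(q_3 + \frac{b_3q}{2b}\right)^2 + 3\,bq_{33}\,q^2 + O(q^3) > 0$$
for small $q > 0$. Defining $B$, $U$ and $w$ as before, we obtain (\ref{TwoRegions}) with $\theta$ in place of $\pi/2$.

The rest of Section \ref{MainExample} applies with $2\epsilon I$ replaced by $\epsilon D^2q$, since it uses only the convexity of $q$, the positivity of $q_{33}$, and the fact that $\Phi$ is affine in $x_3$. It produces a viscosity solution to $F(D^2u) = \theta - \pi/2 = c$. The surface $\Gamma$ is the part of $\{y_3 = y_1y_2\}$ above the projection of $K$, which is an analytic convex region. Across $\Gamma$, the derivative $u_3$ drops by the length of the corresponding vertical chord of $K$.

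\end{document}
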